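\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Avg}{\mathcal M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Polynomial growth of discrete maximal functions over ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1<p<\infty$, we show that the largest $\ell^p(\Z^d)$ norm of the
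discrete maximal function over the dilates of an ellipsoid grows polynomially
with the dimension. It lies between $c(\sqrt d/\log d)^{1/p}$ and
$C_pd^{1/p}$. The previous lower bound, due to Bourgain, Mirek, Stein and
Wr\'obel, was of order $(\log d)^{1/p}$. For the upper bound we prove that, on
every lattice, the ball averages are dominated by $O(\sqrt d)$ times the
normalized Gaussian at the saddle point, except at $O(d)$ scales of the
counting function. These Gaussians satisfy an $\ell^2$ maximal inequality with
constant $2$. The lower bound uses lattices with many minimal vectors. The
exact exponent remains open.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $E\subset\R^d$ be a closed ellipsoid centered at the origin. Stein proved
that the maximal average over the dilates of the Euclidean ball is bounded on
$L^p(\R^d)$, $1<p\le\infty$, with a constant that does not depend on $d$; see
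\cite{Stein-1982,SteinStromberg}. A linear change of variables gives the same
bound for every $E$. In the continuous theory, therefore, all ellipsoids are
alike.

This change of variables is not available on the integer lattice. Put
\[
 \Avg_t^Ef(x)=\frac1{|tE\cap\Z^d|}\sum_{y\in tE\cap\Z^d}f(x-y),
 \qquad t>0.
\]
For the Euclidean ball, Stein asked whether $\sup_t|\Avg_t^E|$ has a
dimension-free bound on $\ell^2(\Z^d)$. Hormozi, Niksi\'nski and Wr\'obel
\cite{HNW} answered this affirmatively, for all $p>1$, and Jin and Su
\cite{JinSu} gave another proof. Cubes are also dimension-free for all $p>1$
\cite{BMSW,MSW-cubes}, as are normalized discrete Gaussians
\cite{MSW-gaussian}. General ellipsoids are not. Bourgain, Mirek, Stein and
Wr\'obel \cite[Theorem~2]{BMSW} found axis-parallel ellipsoids for which the
norm is at least a multiple of $(\log d)^{1/p}$. Niksi\'nski \cite{Niksinski}
adapted their example to unconditional bodies in isotropic position.

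These examples leave open the size of
\begin{equation}
 \mathcal C_p(d)=\sup_E\Big\|\sup_{t>0}|\Avg_t^E|\Big\|_{
 \ell^p(\Z^d)\to\ell^p(\Z^d)},
 \label{eq:problem}
\end{equation}
where $E$ ranges over all centered ellipsoids in $\R^d$. In particular, they
do not decide whether the loss is only logarithmic. Covering arguments give an
upper bound that is exponential in $d$. We prove that the growth is
polynomial.

\begin{theorem}[Polynomial growth for ellipsoids]
\label{thm:main}
There is an absolute constant $c>0$, and for every $1<p<\infty$ there is
$C_p<\infty$, such that for all $d\ge1$
\[
 c\left(\frac{\sqrt d}{\log 2d}\right)^{1/p}
 \le\mathcal C_p(d)\le C_p\,d^{1/p}.
\]
\end{theorem}

The growth is caused by the sharp cutoff. If the indicator of $tE$ is replaced
by the corresponding Gaussian, the maximal function is dimension-free on
$\ell^p$ for $p\ge2$, uniformly in $E$; see Theorem~\ref{thm:gaussian}.

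\begin{remark}[The remaining gap]
\label{rem:gap}
Theorem~\ref{thm:main} does not determine the exponent. The lower bound comes
from a criterion, Proposition~\ref{prop:criterion}, which converts a lattice
with $M$ suitably placed minimal vectors into about $\log M/\log d$ independent
radii. We apply it with $M=\exp(c\sqrt d)$. Lattices satisfying its hypotheses
with $M=\exp(d^{1-o(1)})$ and polynomially bounded minimum would show that the
exponent $1/p$ is optimal. Our ellipsoids are in oblique position, and we do
not improve the lower bound of \cite{BMSW} for axis-parallel ones.
\end{remark}

\subsection{Lattices and proof strategy}

Averages over an ellipsoid on $\Z^d$ are averages over Euclidean balls on a
general lattice $\Lambda$. Let $N(t)$ count the points of $\Lambda$ of length
at most $t$, and let $\Theta(s)=\sum_{x\in\Lambda}e^{-\pi s|x|^2}$. Then
\[
 N(t)\le e^{\Phi(t)},\qquad
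 \Phi(t)=\min_{s>0}\{\log\Theta(s)+\pi st^2\}.
\]
The minimizer is the saddle parameter, used for $\Z^d$ by Mazo and Odlyzko
\cite{MazoOdlyzko}. The normalized ball is at most $e^{\Phi(t)}/N(t)$ times the
normalized Gaussian with this parameter. Comparison with the Gaussian at the
saddle is also the basis of \cite{HNW,JinSu}, where the product structure of
$\Z^d$ gives a full asymptotic expansion. A general lattice has no such
structure. We show instead that
\begin{equation}
 N(t)\ge c\,d^{-1/2}e^{\Phi(t)}
 \label{eq:intro-regular}
\end{equation}
except when $\log N(t)$ lies in one of $O(d)$ unit intervals.

The canonical filtration of $\Lambda$ assigns to each $s$ a subspace, of
dimension $n(s)$, in which the lattice should look continuous. We measure the
failure of this picture by a defect $\alpha(s)\ge0$. The two main estimates
are
\[
 \int_0^\infty\alpha(s)\frac{ds}s\le Cd,
 \qquad
 \left|\frac{\Theta(s-i\theta s)}{\Theta(s)}\right|^2
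 \le(1+3\theta^2)^{-n(s)/6}e^{8\alpha(s)\theta^2}
 \quad(|\theta|\le\tfrac15).
\]
The first rests on work of Regev and Stephens-Davidowitz \cite{RS-reverse} and
on the slicing theorem of Klartag and Lehec \cite{KlartagLehec}. The second
controls the central arc and leads to \eqref{eq:intro-regular}. The
exceptional radii contribute $O(d^{1/p})$ to the maximal norm. For $1<p\le2$
the other radii contribute $\sqrt d$ times the Gaussian maximal norm, which we
show is $O(d^{1/p-1/2})$.

For the lower bound we arrange, as in \cite{BMSW}, that different balls are
concentrated on different cosets of a sublattice. We start from a lattice with
many minimal vectors and attach a Boolean cube to each of them. A small
perturbation of the quadratic form then admits the vertices of the cube in a
prescribed order.

\paragraph{Organization.}
Sections~\ref{sec:setup} and~\ref{sec:gaussians} fix the notation and collect
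the facts about lattice Gaussians and the external inputs.
Section~\ref{sec:saddle} proves the counting estimate, and
Section~\ref{sec:maximal} treats the Gaussian maximal function. The examples
are built in Section~\ref{sec:lower}, and Section~\ref{sec:assembly} assembles
the proof.

\section{Lattice balls and Fourier notation}
\label{sec:setup}

Constants $c,C>0$ are absolute, and a subscript $p$ indicates dependence on
$p$ alone. Unless stated otherwise, $\Lambda$ is a lattice of rank $d$ in
$\R^d$. The dual $\Lambda^*$ of a lattice is taken inside its linear span.

\begin{definition}[ball and Gaussian averages]
For $t>0$ let $N(t)=|\{x\in\Lambda:|x|\le t\}|$ and
\[
 A_tf(x)=\frac1{N(t)}\sum_{y\in\Lambda,\ |y|\le t}f(x-y).
\]
For $s>0$ let
\[
 \Theta_\Lambda(s)=\sum_{x\in\Lambda}e^{-\pi s|x|^2},\qquad
 \gamma_s(x)=\frac{e^{-\pi s|x|^2}}{\Theta_\Lambda(s)},\qquad
 G_sf=\gamma_s*f.
\]
The multiplier of $G_s$ is
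$g_s(\xi)=\sum_x\gamma_s(x)e^{2\pi ix\cdot\xi}$, $\xi\in\R^d/\Lambda^*$.
\end{definition}

If $T$ maps $E$ linearly onto the unit ball and $\Lambda=T\Z^d$, then $T$
conjugates $\Avg_t^E$ to $A_t$. Every lattice arises in this way. Thus
$\mathcal C_p(d)$ is the supremum over $\Lambda$ of the norm of $\sup_t|A_t|$
on $\ell^p(\Lambda)$.

Poisson summation gives
\begin{align}
 \sum_{x\in\Lambda}e^{-\pi s|x+z|^2}
 &=\frac{s^{-d/2}}{\det\Lambda}\sum_{w\in\Lambda^*}
   e^{-\pi|w|^2/s}e^{2\pi iw\cdot z},
 \label{eq:poisson}\\
 g_s(\xi)&=\frac1{\Theta_{\Lambda^*}(1/s)}
   \sum_{w\in\Lambda^*}e^{-\pi|w-\xi|^2/s}.
 \label{eq:periodic}
\end{align}
In particular $0<g_s\le1$. Let $V$ be a subspace spanned by vectors of
$\Lambda$, and write $\Lambda/V$ for the orthogonal projection of $\Lambda$
onto $V^\perp$. This is a lattice, $V^\perp$ is spanned by vectors of
$\Lambda^*$, and
\begin{equation}
 (\Lambda\cap V)^*=\Lambda^*/V^\perp,\qquad
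 (\Lambda/V)^*=\Lambda^*\cap V^\perp.
 \label{eq:duality}
\end{equation}
By \eqref{eq:poisson}, translating a lattice does not increase its Gaussian
mass. Summing over the fibers of the projection, we get
\begin{equation}
 \Theta_\Lambda(s)\le\Theta_{\Lambda\cap V}(s)\,\Theta_{\Lambda/V}(s).
 \label{eq:submultiplicative}
\end{equation}
The zero lattice has theta function $1$.

\section{Gaussians on an arbitrary lattice}
\label{sec:gaussians}

\subsection{Two independent copies}

The first lemma uses the rotation identity of Regev and Stephens-Davidowitz
\cite{RS-inequality}. Part (i) and the covariance inequality in the proof are
contained in that paper; see also \cite{Price}.

\begin{lemma}[consequences of the rotation identity]
\label{lem:rotation}
Let $x$ have law $\gamma_s$. For all $\xi\in\R^d$ and $\theta\in\R$:
\begin{enumerate}
\item[(i)] $g_s(\xi)$ is nondecreasing in $s$;
\item[(ii)] $g_{s/2}(\xi)\le g_s(\xi)^2$;
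\item[(iii)] $\big|\E e^{i\theta\pi s|x|^2}\big|^2\le\E\,g_s(s\theta x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x'$ be an independent copy of $x$, and put $a=x+x'$, $b=x-x'$. The pair
$(a,b)$ ranges over all pairs in $\Lambda$ that are congruent modulo
$2\Lambda$, with weight proportional to $e^{-\pi s(|a|^2+|b|^2)/2}$. Given
their common class $\omega\in\Lambda/2\Lambda$, the vectors $a$ and $b$ are
therefore independent and identically distributed. Moreover
\[
 |x|^2-|x'|^2=a\cdot b,\qquad
 \cos2\pi x\cdot\xi-\cos2\pi x'\cdot\xi
 =-2\sin(\pi a\cdot\xi)\sin(\pi b\cdot\xi).
\]
Since $\Cov(f_1(x),f_2(x))=\frac12\E[(f_1(x)-f_1(x'))(f_2(x)-f_2(x'))]$, we
obtain
\[
 \partial_sg_s(\xi)=-\pi\Cov(|x|^2,\cos2\pi x\cdot\xi)
 =\pi\E\big|\E[a\sin(\pi a\cdot\xi)\mid\omega]\big|^2\ge0,
\]
which is (i). In the same way
\[
 \Cov(\cos2\pi x\cdot\xi,\cos2\pi x\cdot\eta)
 =2\E\big(\E[\sin(\pi a\cdot\xi)\sin(\pi a\cdot\eta)\mid\omega]\big)^2\ge0,
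\]
that is,
\begin{equation}
 g_s(\xi+\eta)+g_s(\xi-\eta)\ge2g_s(\xi)g_s(\eta).
 \label{eq:correlation}
\end{equation}

For (ii), square \eqref{eq:periodic} and use
$|w-\xi|^2+|w'-\xi|^2=2|\frac{w+w'}2-\xi|^2+2|\frac{w-w'}2|^2$. With $\eta$
running over $\frac12\Lambda^*/\Lambda^*$, this gives
\[
 g_s(\xi)^2=\frac{\sum_\eta g_{s/2}(\xi-\eta)g_{s/2}(\eta)}
                 {\sum_\eta g_{s/2}(\eta)^2}.
\]
For these $\eta$ one has $g_{s/2}(\xi-\eta)=g_{s/2}(\xi+\eta)$, so
\eqref{eq:correlation} gives
$g_{s/2}(\xi-\eta)\ge g_{s/2}(\xi)g_{s/2}(\eta)$. This proves (ii).

For (iii), let $z=s(1-i\theta)$ and
$\vartheta_\omega=\sum_{a\in\omega}e^{-\pi z|a|^2/2}$. Then
$\Theta_\Lambda(z)^2=\sum_\omega\vartheta_\omega^2$, and hence
\[
 |\Theta_\Lambda(z)|^2\le\sum_\omega|\vartheta_\omega|^2
 =\sum_{a\equiv b}e^{-\pi(z|a|^2+\bar z|b|^2)/2}
 =\sum_{x,x'\in\Lambda}e^{-\pi s(|x|^2+|x'|^2)}e^{2\pi is\theta x\cdot x'}.
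\]
Divide by $\Theta_\Lambda(s)^2$.
\end{proof}

\begin{lemma}[exponential moments of a projection]
\label{lem:projection}
Let $V$ be spanned by vectors of $\Lambda$, let $U=\Lambda/V$, and let
$y\in U$ be the projection of a vector with law $\gamma_s$. For
$0\le\beta\le\frac12$,
\[
 \E e^{\beta\pi s|y|^2}
 \le\left(\frac{\Theta_U(s/2)}{\Theta_U(s)}\right)^{2\beta}.
\]
\end{lemma}

\begin{proof}
The fiber over $y$ is $y+z(y)+(\Lambda\cap V)$, where
$z:U\to V/(\Lambda\cap V)$ is a homomorphism. Its Gaussian mass is
$e^{-\pi s|y|^2}h(y)$. By \eqref{eq:poisson} for $\Lambda\cap V$, the function
$h$ is a summable combination of characters of $U$ with positive
coefficients. Lemma~\ref{lem:rotation}(i), applied to $U$, shows that
\[
 H(\sigma)=\Theta_U(\sigma)^{-1}\sum_{y\in U}e^{-\pi\sigma|y|^2}h(y)
\]
is nondecreasing in $\sigma$. Therefore
\[
 \E e^{\beta\pi s|y|^2}
 =\frac{\Theta_U((1-\beta)s)H((1-\beta)s)}{\Theta_U(s)H(s)}
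 \le\frac{\Theta_U((1-\beta)s)}{\Theta_U(s)}.
\]
The convexity of $\log\Theta_U$ completes the proof.
\end{proof}

\subsection{Estimates from the literature}

\paragraph{The canonical filtration.}
A lattice is \emph{stable} if it has determinant $1$ and all its nonzero
sublattices have determinant at least $1$. The dual of a stable lattice is
stable. By Stuhler and Grayson \cite{Stuhler,Grayson} (see also
\cite[Section~2]{RS-reverse}), there are subspaces
$0=V_0\subset V_1\subset\dots\subset V_J=\R^d$, spanned by vectors of
$\Lambda$, and numbers $s_1>\dots>s_J>0$ such that, with
\begin{equation}
 \Lambda_i=\Lambda\cap V_i,\qquad Q_i=\Lambda_i/V_{i-1},
 \label{eq:filtration}
\end{equation}
each $\sqrt{s_i}\,Q_i$ is stable. We write $d_i$ for the rank of $Q_i$.

\paragraph{Stable lattices.}
Regev and Stephens-Davidowitz \cite[Section~6]{RS-reverse} proved that the
covering radius of a stable lattice of rank $n$ is at most $CL_n\sqrt n$, where
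$L_n$ is the largest isotropic constant of a symmetric convex body of
dimension at most $n$. Klartag and Lehec \cite{KlartagLehec} proved that
$L_n\le C$. We need the following consequence.

\begin{proposition}[Gaussian mass of a stable lattice]
\label{prop:stable}
If $Q$ is stable of rank $n$, then $\log\Theta_Q(1/2)\le Cn$.
\end{proposition}

\begin{proof}
Let $\mu\le C\sqrt n$ be the covering radius. The Voronoi cell of $x\in Q$ has
volume $1$, and $|y|^2\le2|x|^2+2\mu^2$ for $y$ in this cell. Hence
\[
 \Theta_Q(1/2)\le e^{\pi\mu^2/2}\int_{\R^n}e^{-\pi|y|^2/4}\,dy
 =2^ne^{\pi\mu^2/2}.\qedhere
\]
\end{proof}

\paragraph{Symmetric semigroups.}
Let $(P_t)$ be a continuous semigroup of convolutions with symmetric
probability measures on $\Lambda$. By Stein's theory
\cite[Chapters~III and~IV]{Stein-topics}, for $1<q<\infty$,
\begin{equation}
 \Big\|\sup_{t>0}|P_tf|\Big\|_q
 +\Big\|\Big(\int_0^\infty t|\partial_tP_tf|^2\,dt\Big)^{1/2}\Big\|_q
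 \le C_q\|f\|_q,
 \label{eq:stein}
\end{equation}
with a constant that depends only on $q$.

\section{The saddle and the exceptional scales}
\label{sec:saddle}

Let $F=\log\Theta_\Lambda$. For $x$ with law $\gamma_s$ put
\[
 u=\pi s|x|^2,\qquad \E u=-sF'(s),\qquad v(s)=\Var u=s^2F''(s)>0.
\]

\subsection{The defect of a scale}

Use the filtration \eqref{eq:filtration}, with $s_0=\infty$ and $s_{J+1}=0$.
Let
\[
 F_i=\log\Theta_{\Lambda/V_i},\qquad F_i^*=\log\Theta_{\Lambda_i^*},
 \qquad 0\le i\le J.
\]
For $s_{i+1}<s\le s_i$ define $n(s)=\dim V_i$ and
\begin{equation}
 \alpha(s)=\Big\{F_i\Big(\frac s2\Big)-F_i(s)\Big\}
 +\Big\{F_i^*\Big(\frac1{2s}\Big)-F_i^*\Big(\frac1s\Big)\Big\}.
 \label{eq:defect}
\end{equation}
Both terms are nonnegative. The first is small when the Gaussian rarely leaves
$V_i$. The second is small when $\Lambda_i$ is dense at the scale $s^{-1/2}$.

\begin{lemma}[total defect]
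\label{lem:defect}
One has $\int_0^\infty\alpha(s)\,ds/s\le Cd$.
\end{lemma}

\begin{proof}
Put $H_i(s)=\int_{s/2}^sF_i(\sigma)\,d\sigma/\sigma$. The first term of
\eqref{eq:defect} equals $-sH_i'(s)$. Since $H_0(\infty)=0$ and $H_J=0$, its
integral over $(0,\infty)$ is
\[
 \sum_{i=1}^J\{H_{i-1}(s_i)-H_i(s_i)\}.
\]
By \eqref{eq:submultiplicative}, $F_{i-1}-F_i\le\log\Theta_{Q_i}$. On
$[s_i/2,s_i]$ this is at most $\log\Theta_{Q_i}(s_i/2)\le Cd_i$, by
Proposition~\ref{prop:stable}. The sum is therefore at most $Cd$.

Define $H_i^*$ from $F_i^*$ in the same way. After the substitution
$s\mapsto1/s$, the integral of the second term is
\[
 \sum_{i=1}^J\{H_i^*(1/s_i)-H_{i-1}^*(1/s_i)\}.
\]
By \eqref{eq:duality} and \eqref{eq:submultiplicative},
$F_i^*-F_{i-1}^*\le\log\Theta_{Q_i^*}$. The lattice $s_i^{-1/2}Q_i^*$ is
stable, so this sum is also at most $Cd$.
\end{proof}

\subsection{The central arc}

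\begin{lemma}[central arc estimate]
\label{lem:central}
For every $s>0$ and $|\theta|\le\frac15$,
\begin{equation}
 |\E e^{i\theta u}|^2\le(1+3\theta^2)^{-n(s)/6}e^{8\alpha(s)\theta^2}.
 \label{eq:central}
\end{equation}
Consequently $D(s):=v(s)-\frac12n(s)+8\alpha(s)$ satisfies
\begin{equation}
 D(s)\ge0,\qquad\int_0^\infty D(s)\frac{ds}s\le Cd.
 \label{eq:excess}
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in\Lambda^*$ be independent of $x$, with the Gaussian law of parameter
$1/s$. Put $X=\sqrt{2\pi s}\,x$ and $W=\sqrt{2\pi/s}\,w$. Formula
\eqref{eq:periodic} and its dual read
\begin{equation}
 \E e^{i\eta\cdot X}=e^{-|\eta|^2/2}\,\E e^{\eta\cdot W},\qquad
 \E e^{i\eta\cdot W}=e^{-|\eta|^2/2}\,\E e^{\eta\cdot X}.
 \label{eq:dual-pair}
\end{equation}
In particular $\E e^{\eta\cdot X}$ and $\E e^{\eta\cdot W}$ are at most
$e^{|\eta|^2/2}$. Lemma~\ref{lem:rotation}(iii) becomes
\begin{equation}
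 |\E e^{i\theta u}|^2\le\E\exp\big(\theta X\cdot W-\tfrac12\theta^2|X|^2\big).
 \label{eq:weyl}
\end{equation}

Let $s_{i+1}<s\le s_i$, let $\Pi$ be the orthogonal projection onto $V_i$, and
let $\Pi^\perp=I-\Pi$. Set
\[
 a(\beta)=\E e^{\beta|\Pi^\perp X|^2/2},\qquad
 b(\beta)=\E e^{\beta|\Pi W|^2/2}.
\]
Apply Lemma~\ref{lem:projection} to $(\Lambda,V_i)$ and to
$(\Lambda^*,V_i^\perp)$, using \eqref{eq:duality}. Since $a,b\ge1$, we get
\begin{equation}
 b(\beta)\le a(\beta)b(\beta)\le e^{2\beta\alpha(s)},
 \qquad 0\le\beta\le\tfrac12.
 \label{eq:ab}
\end{equation}
Integrating first in $X$, respectively in $W$, gives
\[
 \E e^{3\theta\,\Pi X\cdot\Pi W}\le b(9\theta^2),\qquad
 \E e^{3\theta\,\Pi^\perp X\cdot\Pi^\perp W}\le a(9\theta^2).
\]
Next average the first identity in \eqref{eq:dual-pair} over a centered
Gaussian vector $\eta$ with covariance $\beta\Pi$. This yields
\[
 \E e^{-\beta|X|^2/2}\le\E e^{-\beta|\Pi X|^2/2}
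 =(1+\beta)^{-n(s)/2}\,b\Big(\frac\beta{1+\beta}\Big)
 \le(1+\beta)^{-n(s)/2}b(\beta).
\]
Take $\beta=3\theta^2$ and apply H\"older's inequality to \eqref{eq:weyl} with
three equal exponents. Since $9\theta^2\le\frac12$, \eqref{eq:ab} gives
\[
 |\E e^{i\theta u}|^6
 \le a(9\theta^2)\,b(9\theta^2)\,b(3\theta^2)\,(1+3\theta^2)^{-n(s)/2}
 \le e^{24\alpha(s)\theta^2}(1+3\theta^2)^{-n(s)/2}.
\]
This is \eqref{eq:central}.

As $\theta\to0$, the left side of \eqref{eq:central} is
$1-v\theta^2+o(\theta^2)$. Comparing the coefficients of $\theta^2$ gives
$D\ge0$. By \eqref{eq:poisson}, as $\varepsilon\to0$,
\[
 \int_\varepsilon^\infty v(s)\frac{ds}s
 =F(\varepsilon)-\varepsilon F'(\varepsilon)
 =\frac d2\log\frac1\varepsilon-\log\det\Lambda+\frac d2+o(1).
\]
Since $\det\Lambda=\prod_is_i^{-d_i/2}$, for $\varepsilon<s_J$ we also have
\[
 \int_\varepsilon^\infty\frac{n(s)}2\frac{ds}s
 =\sum_{i=1}^J\frac{d_i}2\log\frac{s_i}\varepsilon
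 =\frac d2\log\frac1\varepsilon-\log\det\Lambda.
\]
Subtracting, and using Lemma~\ref{lem:defect}, we obtain \eqref{eq:excess}.
\end{proof}

Call $s$ \emph{good} if $\alpha(s)\le n(s)/200$ and $v(s)\le2n(s)/3$, and
\emph{bad} otherwise.

\begin{lemma}[good and bad parameters]
\label{lem:good}
There are absolute constants $L>0$ and $c_0\in(0,1)$ such that, for every good
$s$,
\begin{equation}
 \Prob(|u-\E u|\le L)\ge c_0d^{-1/2}.
 \label{eq:local}
\end{equation}
Moreover,
\begin{equation}
 \int_{\{s\ \mathrm{bad}\}}v(s)\frac{ds}s\le Cd.
 \label{eq:bad}
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be good, and write $n=n(s)$ and $\phi(\theta)=\E e^{i\theta(u-\E u)}$.
Since $\log(1+y)\ge0.94y$ for $0\le y\le0.12$, \eqref{eq:central} gives
\[
 |\phi(\theta)|\le e^{-n\theta^2/5},\qquad|\theta|\le\tfrac15.
\]
Also $\Re\phi(\theta)\ge1-v\theta^2/2\ge1-n\theta^2/3$. For $n\ge75$ these two
bounds imply
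\begin{align*}
 \int_{-1/5}^{1/5}\Re\phi(\theta)\,d\theta
 &\ge\frac2{\sqrt n}\left(\int_0^{\sqrt3}\Big(1-\frac{y^2}3\Big)dy
   -\int_{\sqrt3}^\infty e^{-y^2/5}\,dy\right)\\
 &\ge\frac2{\sqrt{3n}}\Big(2-\frac52e^{-3/5}\Big)\ge\frac1{2\sqrt n}.
\end{align*}
Fix a nonzero even Schwartz function $\chi$, with $0\le\chi\le1$, whose
spectrum lies in $[-\frac15,\frac15]$. Fix $L_0$ so large that
$(1-y^2/L_0^2)\chi(y)$ has positive integral. Then
\[
 \one_{[-L_0,L_0]}(y)\ge(1-y^2/L_0^2)\chi(y)
 =\int_{-1/5}^{1/5}K(\theta)e^{i\theta y}\,d\theta,
\]
where $K$ is real, even and smooth, and $K(0)>0$. It follows that
\[
 \Prob(|u-\E u|\le L_0)
 \ge\frac{K(0)}{2\sqrt n}-C\int_\R|\theta|e^{-n\theta^2/5}\,d\theta
 \ge\frac{K(0)}{4\sqrt n}
\]
once $n$ exceeds an absolute constant $n_0$. For $n\le n_0$, Chebyshev's
inequality gives $\Prob(|u-\E u|\le2\sqrt{n_0})\ge\frac34$. Since $n\le d$,
this proves \eqref{eq:local}.

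Now let $s$ be bad. If $\alpha>n/200$, then $v\le D+n/2\le D+100\alpha$. If
$v>2n/3$, then $v<4(v-n/2)\le4D$. Thus $v\le4D+100\alpha$, and \eqref{eq:bad}
follows from Lemma~\ref{lem:defect} and \eqref{eq:excess}.
\end{proof}

\subsection{Counting lattice points}

The function $-F'/\pi$ is a decreasing bijection of $(0,\infty)$. Hence every
$t>0$ has a unique saddle parameter $s(t)$ with $-F'(s(t))=\pi t^2$, and the
minimum
\[
 \Phi(t)=\min_{s>0}\{F(s)+\pi st^2\}
\]
is attained there. The function $\Phi$ is strictly increasing.

\begin{theorem}[regular and exceptional radii]
\label{thm:counting}
For every lattice $\Lambda\subset\R^d$ there is a set $\mathcal T$ of at most
$Cd$ radii with the following property. For each $t>0$, either
\begin{equation}
 N(t)\ge c\,d^{-1/2}e^{\Phi(t)},
 \label{eq:regular}
\end{equation}
or there is $t'\in\mathcal T$ with $N(t)\le N(t')\le eN(t)$.
\end{theorem}

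\begin{proof}
Let $\Psi(s)=F(s)-sF'(s)$. This is a decreasing bijection of $(0,\infty)$ with
$\Psi'(s)=-v(s)/s$. By \eqref{eq:bad}, the set
$Y=\{\Psi(s):s\text{ bad}\}$ has Lebesgue measure at most $Cd$.

Suppose that $s$ is good, and define $t_+$ by $\pi st_+^2=\E u+L$. Every $x$
with $|u-\E u|\le L$ satisfies $|x|\le t_+$ and
$\gamma_s(x)\le e^{L-\Psi(s)}$. By \eqref{eq:local},
\[
 N(t_+)\ge c_0d^{-1/2}e^{\Psi(s)-L},\qquad\text{while}\qquad
 \Phi(t_+)\le F(s)+\pi st_+^2=\Psi(s)+L.
\]
Put $y(t)=\log N(t)+\frac12\log d+L-\log c_0$, which is positive. Since $N$ is
nondecreasing and $\Phi$ is strictly increasing, we have shown that
\begin{equation}
 s\text{ good and }\Psi(s)\le\Phi(t)-L
 \quad\Longrightarrow\quad\Psi(s)\le y(t).
 \label{eq:implication}
\end{equation}

Call $t$ exceptional if $y(t)<\Phi(t)-L-1$. All other radii satisfy
\eqref{eq:regular}. If $t$ is exceptional, then \eqref{eq:implication} shows
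that $(y(t),y(t)+1)\subset Y$. Two such intervals are disjoint when the integer
parts of their left endpoints differ by at least $2$. Hence
$\lfloor y(t)\rfloor$ takes at most $2|Y|\le Cd$ values on the exceptional
radii. For each value, choose an exceptional radius with that value and with
$N$ maximal. These radii form $\mathcal T$.
\end{proof}

\section{The Gaussian maximal function}
\label{sec:maximal}

For $\Lambda=\Z^d$, Mirek, Szarek and Wr\'obel \cite{MSW-gaussian} proved a
dimension-free bound for every $p>1$. On a general lattice we have the
following.

\begin{theorem}[Gaussian maximal inequalities]
\label{thm:gaussian}
For every lattice $\Lambda\subset\R^d$,
\[
 \Big\|\sup_{s>0}|G_sf|\Big\|_p\le
 \begin{cases}
  2^{2/p}\|f\|_p,&2\le p\le\infty,\\
  C_p\,d^{1/p-1/2}\|f\|_p,&1<p<2.
 \end{cases}
\]
\end{theorem}

\subsection{The \texorpdfstring{$\ell^2$}{l2} estimate}

We use a variant of the classical $TT^*$ argument for positive self-adjoint
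operators; compare \cite{Stein-1961,Duncan}.

\begin{lemma}[monotone multipliers]
\label{lem:l2}
One has $\|\sup_s|G_sf|\|_2\le2\|f\|_2$. Moreover, for $0<a<b$,
\begin{equation}
 \Big\|\sup_{a\le s\le b}|G_sf-G_af|\Big\|_2^2\le4\langle(G_b-G_a)f,f\rangle.
 \label{eq:local-l2}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat finitely many parameters $\sigma_1>\dots>\sigma_m$. Let
$T_j=G_{\sigma_j}$, $T_{m+1}=0$ and $\Delta_k=T_k-T_{k+1}$. By
\eqref{eq:periodic} and Lemma~\ref{lem:rotation}(i), each $\Delta_k$ is
positive semidefinite. Fix a partition $\Lambda=E_1\cup\dots\cup E_m$. For
$h\in\ell^2$ put $h_j=h\one_{E_j}$ and $H_k=h_1+\dots+h_k$, and let
\[
 S=\sum_jT_jh_j=\sum_k\Delta_kH_k,\qquad
 \mathcal E(h)=\sum_k\langle\Delta_kH_k,H_k\rangle
 =\sum_{i,j}\langle T_{\max(i,j)}h_i,h_j\rangle.
\]
The Cauchy--Schwarz inequality for the forms $\Delta_k$ gives
\[
 \|S\|_2^2=\sum_k\langle\Delta_kH_k,S\rangle
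 \le\mathcal E(h)^{1/2}\langle T_1S,S\rangle^{1/2},
\]
so $\|S\|_2^2\le\mathcal E(h)$. If $h\ge0$, the positivity of the kernels gives
$\mathcal E(h)\le2\langle S,h\rangle\le2\mathcal E(h)^{1/2}\|h\|_2$. For
general $h$ we conclude that
$\mathcal E(h)\le\mathcal E(|h|)\le4\|h\|_2^2$. Thus $\|S\|_2\le2\|h\|_2$,
which is the dual form of the first assertion. With $\sigma_1=b$ and
$\sigma_m=a$,
\[
 \Big|\sum_j\langle(T_j-T_m)f,h_j\rangle\Big|
 =\Big|\sum_{k<m}\langle\Delta_kf,H_k\rangle\Big|
 \le2\|h\|_2\langle(T_1-T_m)f,f\rangle^{1/2}.
\]
Taking the supremum over $h$ and over partitions proves \eqref{eq:local-l2}.
\end{proof}

\subsection{Exponents below two}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
For $p\ge2$, interpolate Lemma~\ref{lem:l2} with the $\ell^\infty$ contraction.
Let $1<p<2$. We first construct a semigroup adapted to $\Lambda$. We then use
the bootstrap of Nagel, Stein and Wainger \cite{NSW}, in the form given to it
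by Carbery \cite{Carbery}.

For $\xi\notin\Lambda^*$ we have $g_s(\xi)<1$. Thus $g_{2^{-k}}(\xi)$ decreases
from $1$ to $0$ as $k$ runs through $\Z$, by Lemma~\ref{lem:rotation}. Let
$\kappa=\kappa(\xi)$ be the least $k$ for which $g_{2^{-k}}(\xi)\le\frac12$.
Iterating Lemma~\ref{lem:rotation}(ii), we find
$g_{2^{-k}}(\xi)\le2^{-2^{k-\kappa}}$ for $k\ge\kappa$, and
$g_{2^{-k}}(\xi)\ge2^{-2^{k-\kappa+1}}$ for $k<\kappa$. Hence
\begin{equation}
 |g_{2^{-k}}(\xi)-\one_{\{k<\kappa\}}|\le2^{1-|k-\kappa|}.
 \label{eq:transition}
\end{equation}
The series
\[
 \mathcal L=\sum_{k\in\Z}2^{-k/2}(I-G_{2^{-k}})
\]
converges in operator norm on $\ell^1$, because $\|I-G_s\|_{1\to1}$ decays
exponentially as $s\to\infty$. So $P_t=e^{-t\mathcal L}$ is a semigroup of
convolutions with symmetric probability measures. By \eqref{eq:transition}, the
multiplier of $\mathcal L$ is comparable to $2^{-\kappa/2}$. Put
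$R_k=P_{2^{k/2}}$ and $S_k=R_k-R_{k+1}$. Their multipliers satisfy
\begin{equation}
 |\widehat R_k(\xi)-\one_{\{k<\kappa\}}|+|\widehat S_k(\xi)|
 \le C2^{-|k-\kappa|/2},
 \label{eq:semigroup-multipliers}
\end{equation}
and $\sum_kS_k=I$ strongly on $\ell^2$. By \eqref{eq:stein} and the
Cauchy--Schwarz inequality,
\begin{equation}
 \Big\|\Big(\sum_k|S_kf|^2\Big)^{1/2}\Big\|_q\le C_q\|f\|_q,
 \qquad1<q<\infty.
 \label{eq:LP}
\end{equation}

Let $I_k=[2^{-k-1},2^{-k}]$ and $O_kf=\sup_{s\in I_k}|G_sf-R_kf|$. Restrict
$k$ to a fixed finite set, and let $B$ be the norm of $\sup_kO_k$ on $\ell^p$.
By \eqref{eq:stein} it suffices to prove $B\le C_pd^{1/p-1/2}$, uniformly in
this set.

Since $\partial_s\gamma_s=-\gamma_s(u-\E u)/s$, and $v\le D+d/2$, estimate
\eqref{eq:excess} gives
\begin{equation}
 \|O_k\|_{1\to1}\le2+\int_{I_k}\sqrt{v(s)}\,\frac{ds}s\le C\sqrt d.
 \label{eq:block-l1}
\end{equation}
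In particular $B<\infty$. If $|f_k|\le f$ for all $k$, then
$O_kf_k\le O_kf+2R_kf$. Therefore $(f_k)\mapsto(O_kf_k)$ has norm at most
$B+C_p$ on $\ell^p(\Lambda;\ell^\infty)$, and at most $C\sqrt d$ on
$\ell^1(\Lambda;\ell^1)$. Linearize the suprema and interpolate halfway. With
$\frac1q=\frac12(1+\frac1p)$, we obtain the bound $C_p(\sqrt d(B+1))^{1/2}$ on
$\ell^q(\Lambda;\ell^2)$. By \eqref{eq:LP}, for every $j\in\Z$,
\begin{equation}
 \Big\|\sup_kO_kS_{k+j}f\Big\|_q\le C_p\big(\sqrt d(B+1)\big)^{1/2}\|f\|_q.
 \label{eq:q-bound}
\end{equation}

On the other hand, \eqref{eq:local-l2}, \eqref{eq:transition} and
\eqref{eq:semigroup-multipliers} show that
\[
 \|O_kh\|_2^2\le C\int2^{-|k-\kappa(\xi)|}|\widehat h(\xi)|^2\,d\xi,
\]
where $d\xi$ is the normalized Haar measure on $\R^d/\Lambda^*$. Take
$h=S_{k+j}f$ and sum in $k$. Since
$\sum_k2^{-|k|-|k+j|}\le C2^{-|j|/2}$, we get
\begin{equation}
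 \Big\|\sup_kO_kS_{k+j}f\Big\|_2\le C2^{-|j|/4}\|f\|_2.
 \label{eq:two-bound}
\end{equation}
Now $\frac1p=\frac{2-p}q+\frac{p-1}2$. Interpolate \eqref{eq:q-bound} and
\eqref{eq:two-bound}, and sum in $j$, using $O_kf\le\sum_jO_kS_{k+j}f$ for
finitely supported $f$. The result is
\[
 B\le C_p\big(\sqrt d(B+1)\big)^{1-p/2}.
\]
Hence $(B+1)^{p/2}\le C_pd^{(2-p)/4}$, as required.
\end{proof}

\section{Ellipsoids with many independent radii}
\label{sec:lower}

\subsection{From minimal vectors to cosets}

\begin{proposition}[a criterion for large maximal norms]
\label{prop:criterion}
Let $\Gamma\subset\R^n$ be a lattice of rank $n$ whose squared lengths are
integers. Suppose that its least nonzero squared length $m$ is attained by
exactly $2M$ vectors, and that some homomorphism $h:\Gamma\to\Z$ equals $\pm1$
on all of them. If $k\ge1$ and $(16km)^k\le M$, then
\[
 \mathcal C_p(d)\ge\tfrac14k^{1/p}\qquad\text{for all }d\ge n+2k.
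\]
\end{proposition}

\begin{proof}
Extend $h$ linearly to $\R^n$. For $(x,y,z)\in\R^n\times\R^k\times\R^k$, and
with $h=h(x)$, define the quadratic forms
\begin{align*}
 \mathcal Q_0&=|x|^2+\frac1k\sum_{i=1}^k
   \Big\{\Big(y_i-\frac h2\Big)^2+\Big(z_i-\frac h2\Big)^2\Big\},\\
 \mathcal Q_1&=h\sum_{i=1}^ky_i
   +(k+1)\Big\{\sum_{i=1}^{k-1}y_{i+1}(h-y_i)+\sum_{i=1}^kz_i(h-y_i)\Big\}.
\end{align*}
The form $\mathcal Q_0$ is positive definite. We work on the lattice
$\Gamma\times\Z^k\times\Z^k$, which is isomorphic to $\Z^{n+2k}$.

Consider its vectors with $\mathcal Q_0\le m+\frac12$. For such a vector, $x$
is zero or minimal. If $x=0$, each coordinate of $(y,z)$ has absolute value at
most $\sqrt{2km}$. The number of these vectors is at most
\begin{equation}
 (2\sqrt{2km}+1)^{2k}\le(16km)^k\le M.
 \label{eq:zero-fiber}
\end{equation}
If $x$ is minimal, we may change the sign of the vector so that $h(x)=1$. Then
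$y,z\in\{0,1\}^k$ and $\mathcal Q_0=m+\frac12$. On these vectors the braces in
$\mathcal Q_1$ contain nonnegative integers. Hence, for $1\le j\le k$, the
inequality $\mathcal Q_1\le j$ holds exactly when there is $0\le l\le j$ such
that
\begin{equation}
 y_1=\dots=y_l=1,\qquad y_i=z_i=0\quad(i>l).
 \label{eq:level}
\end{equation}
The coordinates $z_1,\dots,z_l$ are free, so there are $2^lM$ vectors of level
$l$ with $h=1$.

Let $\mathcal Q=\mathcal Q_0+\varepsilon\mathcal Q_1$. We have
$|\mathcal Q_1|\le K\mathcal Q_0$ for some $K<\infty$, and the values of
$\mathcal Q_0$ on the lattice form a discrete set. For small $\varepsilon>0$,
therefore, $\mathcal Q$ is positive definite, and every lattice vector with
$\mathcal Q\le m+\frac12+\varepsilon k$ has $\mathcal Q_0\le m+\frac12$. Let
$B_j$ be the set of lattice vectors with
$\mathcal Q\le m+\frac12+\varepsilon j$. The sets $B_1,\dots,B_k$ are cut out
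by dilates of one ellipsoid. By \eqref{eq:zero-fiber} and \eqref{eq:level},
\[
 |B_j|\le M+2M(2^{j+1}-1)\le4\cdot2^jM.
\]
The homomorphism $\chi(x,y,z)=y_1+\dots+y_k$ equals $j$ on the $2^jM$ vectors
of level $j$ with $h=1$. These make up at least a quarter of $B_j$.

Choose a lattice vector $e$ with $\chi(e)=1$. Let $\Omega$ be a box of side $R$
with respect to a basis of $\ker\chi$, and let $f=\one_\Omega$. As
$R\to\infty$, the average of $f$ over $\zeta-B_j$ is at least $\frac14$ for all
but $o(|\Omega|)$ points $\zeta\in je+\Omega$. The sets $je+\Omega$,
$1\le j\le k$, are disjoint. Thus the maximal operator has norm at least
$\frac14k^{1/p}$ on $\ell^p$.

If $d>n+2k$, add further coordinates to $\mathcal Q$ with coefficients so large
that the sets $B_j$ do not change.
\end{proof}

\subsection{A lattice with many minimal vectors}

The next construction is based on Craig's lattices \cite{Craig}. It follows the
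Reed--Solomon description and the pigeonhole argument of Bennett and Peikert
\cite{BennettPeikert}, who used them to obtain locally dense lattices in the
sense of Micciancio \cite{Micciancio}.

\begin{lemma}[power-sum lattices]
\label{lem:craig}
Let $r\ge1$, and let $q\ge8r^2$ be prime. There is a lattice satisfying the
hypotheses of Proposition~\ref{prop:criterion} on $\Gamma$, with $n=q$, $m=2r$
and $M\ge2^r$.
\end{lemma}

\begin{proof}
Index the coordinates of $\Z^q$ by $a\in\mathbb F_q$, and put
\[
 \sigma(x)=\Big(\sum_ax_aa^j\Big)_{1\le j\le r}\in\mathbb F_q^r.
\]
Some value $b\in\mathbb F_q^r$ is taken by $\sigma$ on at least
\[
 \binom q{2r}q^{-r}\ge\Big(\frac q{4r^2}\Big)^r\ge2^r
\]
vectors in $\{0,1\}^q$ of weight $2r$. Let $M$ be the exact number of these
vectors. Define $h(x)=\frac1{2r}\sum_ax_a$ and
\[
 \Gamma=\{x\in\Z^q:h(x)\in\Z,\ \sigma(x)=h(x)b\}.
\]
This lattice has rank $q$.

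Let $0\ne x\in\Gamma$. If $h(x)\ne0$, then $|x|^2\ge\sum_a|x_a|\ge2r$, and
equality throughout holds exactly when $\pm x$ is one of the $M$ vectors above.
If $h(x)=0$, the positive and negative parts of $x$ are disjoint nonempty
multisets in $\mathbb F_q$. They have the same size $l$ and the same first $r$
power sums. If $l\le r$, then Newton's identities, which apply because $r<q$,
would show that they are the roots of the same monic polynomial. Hence
$l\ge r+1$ and $|x|^2\ge2l>2r$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:assembly}

We begin with the upper bound. Fix $\Lambda$, and let $f\ge0$. Suppose that $t$
satisfies \eqref{eq:regular}, and put $s=s(t)$. Then
\[
 \frac{\one_{\{|x|\le t\}}}{N(t)}
 \le\frac{e^{\pi s(t^2-|x|^2)}}{N(t)}
 =\frac{e^{\Phi(t)}}{N(t)}\gamma_s(x)\le C\sqrt d\,\gamma_s(x).
\]
For any other $t$, Theorem~\ref{thm:counting} provides $t'\in\mathcal T$ with
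$A_tf\le eA_{t'}f$. Consequently
\[
 \sup_{t>0}A_tf\le C\sqrt d\,\sup_{s>0}G_sf+e\max_{t'\in\mathcal T}A_{t'}f.
\]
Each $A_{t'}$ is a contraction on $\ell^p$, so the last maximum has norm at
most $|\mathcal T|^{1/p}\|f\|_p\le(Cd)^{1/p}\|f\|_p$. For $1<p\le2$,
Theorem~\ref{thm:gaussian} bounds the first term by $C_pd^{1/p}\|f\|_p$. For
$p>2$, interpolation between the $\ell^2$ bound $C\sqrt d$ and the
$\ell^\infty$ bound $1$ gives $Cd^{1/p}$. Hence
$\mathcal C_p(d)\le C_pd^{1/p}$.

For the lower bound we may assume that $d$ is large, since
$\mathcal C_p(d)\ge1$. Choose a prime $q\in[d/4,d/2]$, and put
\[
 r=\big\lfloor\sqrt{q/8}\big\rfloor,\qquad
 k=\left\lfloor\frac r{\log_2(32r^2)}\right\rfloor.
\]
Then $k\ge c\sqrt d/\log d$ and $q+2k\le d$. The lattice of
Lemma~\ref{lem:craig} satisfies
\[
 (16km)^k\le(32r^2)^k\le2^r\le M.
\]
Proposition~\ref{prop:criterion} now gives
$\mathcal C_p(d)\ge\frac14k^{1/p}$, and Theorem~\ref{thm:main} follows.\qed

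\end{document}
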